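\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\liea}{\mathfrak{a}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\g}{\mathsf{G}}
\newcommand{\h}{\mathsf{H}}
\newcommand{\ko}{\mathsf{K}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\n}{\mathsf{N}}
\newcommand{\m}{\mathsf{M}}
\newcommand{\lev}{\mathsf{L}}
\newcommand{\bor}{\mathsf{B}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\x}{\mathscr{X}}
\newcommand{\f}{\mathscr{F}}
\newcommand{\cone}{\mathcal{L}_\rho}
\newcommand{\cell}{\mathcal{B}}
\newcommand{\pos}{\mathbf{pos}}
\newcommand{\bfi}{\mathbf{I}}
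\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfo}{\mathbf{\Omega}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Domains of discontinuity via the stabilizer]{Domains of discontinuity in homogeneous spaces: a short proof via the stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvajales and Stecker showed that fat and $w_0$-fat ideals give domains of discontinuity for Anosov representations acting on a homogeneous space $\g/\h$.
We give a short proof, which takes place in the action of $\h$ on a flag manifold and reduces the $w_0$-fat case to the fat case.
It extends to divergent representations and to spaces with infinitely many relative positions.
We also give a short proof of their maximality theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a semisimple Lie group and $\x=\g/\h$ a homogeneous space with basepoint $o$.
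When $\h$ is not compact, a discrete subgroup of $\g$ need not act properly on $\x$.
To obtain orbifolds modelled on $\x$ one then looks for \textit{domains of discontinuity}, that is, invariant open subsets on which the action is properly discontinuous.

For the Anosov representations of Labourie \cite{Lab} and Guichard-Wienhard \cite{GW}, such domains in flag manifolds were built in \cite{GW} and by Kapovich-Leeb-Porti \cite{KLP}, who introduced fat ideals for this purpose.
See Cano-L\'opez-Flores-Seade-Shaw \cite{CLSS} for a recent treatment of the flag case.
Carvajales-Stecker \cite{CS} extended the construction to a much larger class of spaces $\x$, which contains all symmetric spaces.
Following Stecker \cite{Ste}, they also proved that in some of these spaces it accounts for all maximal domains.
The purpose of this paper is to simplify the proofs of their results.

\subsection{Main results}

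Fix a non-empty set $\theta$ of simple roots which is invariant under the opposition involution, and let $\f_\theta$ be its flag manifold.
The \textit{relative position} $\pos(\xi,x)$ is the $\g$-orbit of $(\xi,x)\in\f_\theta\times\x$.
A set $\bfi$ of relative positions and a $\theta$-Anosov representation $\rho:\Gamma\to\g$ with limit set $\Lambda_\rho\subset\f_\theta$ determine
\[\bfo_\rho^\bfi:=\{x\in\x : \pos(\xi,x)\notin\bfi \text{ for all }\xi\in\Lambda_\rho\}.\]
The main theorem of \cite{CS} is the following. Fat and $w_0$-fat ideals are recalled in Section \ref{sec: positions}.

\begin{thm}[Carvajales-Stecker {\cite[Theorems 1.4, 1.5 and 6.3]{CS}}]\label{thm: CS}
Assume that there are finitely many relative positions, and that either
\begin{enumerate}
\item $\bfi$ is a fat ideal, or
\item $\h$ is invariant under a Cartan involution $\tau$ and $\bfi$ is a $w_0$-fat ideal.
\end{enumerate}
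Then $\bfo_\rho^\bfi$ is a domain of discontinuity for every $\theta$-Anosov representation $\rho$.
\end{thm}

We regard an ideal as a closed $\h$-invariant set of flags $Z\subset\f_\theta$.
Such a set is \textit{fat} if every flag outside $Z$ is transverse to some flag in $Z$.
The associated domain is
\begin{equation}\label{eq: domain}
\bfo_\rho^Z:=\{g\cdot o : g\in\g,\ g^{-1}\Lambda_\rho\cap Z=\emptyset\}.
\end{equation}
A Cartan involution sends each flag $\xi$ to a transverse flag $\xi^\perp$, which for $\mathsf{SL}_d(\rr)$ is the flag of orthogonal complements.
Theorem \ref{thm: CS} is a special case of the next statement, in which $\h$ is any closed subgroup.

\begin{thm}[See Section \ref{sec: dod}]\label{thm: main}
Let $Z\subset\f_\theta$ be closed and $\h$-invariant. Assume that either
\begin{enumerate}
\item $Z$ is fat, or
\item $\h$ is invariant under a Cartan involution $\tau$ and $Z\cup Z^\perp$ is fat.
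\end{enumerate}
Then $\bfo_\rho^Z$ is a domain of discontinuity for every $\theta$-divergent representation $\rho$, and in particular for every $\theta$-Anosov one.
\end{thm}

For the maximality theorem, $\theta$ is the set $\Delta$ of all simple roots and $\h$ is \textit{symmetric}: it is the fixed group of an involution $\sigma$ of $\g$, and $\tau$ is chosen to commute with $\sigma$.
We write $\liea$ for a Cartan subspace, $\m$ for its centralizer in the maximal compact subgroup, $\mu$ for the Cartan projection and $\cone$ for the limit cone of $\rho$.

\begin{thm}[Carvajales-Stecker {\cite[Theorems 1.6 and 7.5]{CS}}]\label{thm: maximality}
Let $\h$ be symmetric.
Assume that $\sigma(\liea)=\liea$, that $\liea_\h:=\liea\cap\lieh$ is a Cartan subspace of $\h$, and that $\m\subset\h$.
Let $\rho$ be $\Delta$-Anosov and Zariski dense, with $\mu(\h)\cap\inte(\cone)\neq\emptyset$.
Then every domain of discontinuity for $\rho$ in $\x$ is contained in $\bfo_\rho^\bfi$ for some $w_0$-fat ideal $\bfi$.
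In particular, every maximal one equals such a set $\bfo_\rho^\bfi$.
\end{thm}

\subsection{Outline of the proof}

If the action on $\bfo_\rho^Z$ is not proper, then multiplying a divergent sequence of $\rho(\Gamma)$ on both sides by convergent sequences produces a sequence in $\h$.
Neither of its two poles, the attracting and the repelling flag, lies in $Z$.
On the other hand, a closed $\h$-invariant set which contains a flag transverse to one pole contains the other pole.
Using this fact once proves case (1) of Theorem \ref{thm: main}.
Using it twice, for $Z\cup Z^\perp$ and then for $Z$, proves case (2).

For Theorem \ref{thm: maximality} we need elements of $\rho(\Gamma)$ which follow a one-parameter subgroup of $\h$ up to prescribed bounded factors.
We take products of large powers of loxodromic elements, compute them in Bruhat coordinates, and choose the exponents by Dirichlet's approximation theorem.

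\subsection{Relation to earlier work}

The only earlier proofs of Theorems \ref{thm: CS} and \ref{thm: maximality} that we know are those of \cite{CS}.
The use of contraction on the flag manifold comes from \cite{KLP} and \cite[Lemma 6.2]{CS}, and moving a sequence into $\h$ is the idea behind the properness criterion of Benoist \cite{BenProper} and Kobayashi \cite{Kob}.
In the fat case the proof in \cite{CS} is already short, and ours is a condensed form of it.

The $w_0$-fat case is treated differently.
In \cite{CS}, an order preserving involution and a transversality relation on double cosets are developed (Proposition 3.7 to Corollary 3.10 there).
They serve to show that the two positions involved in a dynamical relation are minimal and exchanged by $w_0$.
Our map $\xi\mapsto\xi^\perp$ is their involution seen on flags, but we never determine these positions.
We observe instead that $Z\cup Z^\perp$ is fat whenever $Z$ is $w_0$-fat (Lemma \ref{lem: double}).

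For maximality we quote, as \cite{CS} does, Matsuki's description of closed orbits.
From Benoist's work we take the idea of using products of large powers, and we quote one result: Jordan projections generate a dense subgroup of $\liea$.
Proposition \ref{prop: returns} is a variant of \cite[Proposition 5.9]{CS} and of the topological mixing theorem of Dang-Glorieux \cite{DG}, and Dang \cite{Dang} uses Bruhat coordinates for related estimates.
We prove it directly.
This avoids the Tits representations, quantified proximality, cross ratios and estimates of Cartan projections of \cite[Section 5]{CS}.
The results proved in \cite[Subsections 2.4 and 3.3]{CS} are not needed either.

\subsection{Organization of the paper}

Section \ref{sec: prelim} contains standard background, and Section \ref{sec: positions} translates ideals into sets of flags.
Theorems \ref{thm: CS} and \ref{thm: main} are proved in Section \ref{sec: dod}, and Theorem \ref{thm: maximality} in Section \ref{sec: maximality}.
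No result of \cite{CS} is used.

\section{Cartan decomposition and Anosov representations}\label{sec: prelim}

As in \cite{CS}, the group $\g$ is connected, linear and semisimple, with finite center and no compact factors.
We refer to Knapp \cite{Kna} for its structure theory.

\subsection{Flag manifolds}

Fix a Cartan involution $\tau$, with fixed group $\ko$, a Cartan subspace $\liea$ on which $\tau=-1$, and a closed Weyl chamber $\liea^+$ with simple roots $\Delta$.
Whenever $\h$ is assumed invariant under a Cartan involution, $\tau$ is that involution.
Every $g\in\g$ has a Cartan decomposition $g=k\exp(\mu(g))l^{-1}$ with $k,l\in\ko$ and $\mu(g)\in\liea^+$.
Let $w_0\in\ko$ represent the longest element of the Weyl group.

Let $\p$ and $\p^-=\tau(\p)$ be the opposite standard parabolic subgroups associated to $\theta$.
Their nilradicals $\lien_\theta$ and $\lien_\theta^-$ are the sums of the root spaces of $\alpha$, respectively $-\alpha$, where $\alpha$ runs over the positive roots outside the span of $\Delta\setminus\theta$.
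We view $\f_\theta\cong\g/\p$ as the set of conjugates of $\p$, and write $g\cdot\xi$ for the action by conjugation.
The group $\ko$ acts transitively on it.
Since $\theta$ is invariant under the opposition involution, $\p^-=w_0\cdot\p=w_0^{-1}\cdot\p$ belongs to $\f_\theta$.

Two flags are \textit{transverse} if they form a pair in the $\g$-orbit of $(\p,\p^-)$.
This relation is symmetric and open.
The map $Y\mapsto\exp(Y)\cdot\p$ is a homeomorphism from $\lien_\theta^-$ onto the set of flags transverse to $\p^-$, and likewise with the signs exchanged.

Put $\xi^\perp:=\tau(\xi)$.
This is a continuous involution of $\f_\theta$, and
\begin{equation}\label{eq: perp}
(g\cdot\xi)^\perp=\tau(g)\cdot\xi^\perp,\qquad \xi^\perp\text{ is transverse to }\xi.
\end{equation}
The second property holds because $(k\cdot\p)^\perp=k\cdot\p^-$ for $k\in\ko$.

\subsection{Poles}

We say that a sequence $g_n\in\g$ has \textit{poles} $\xi_-,\xi_+\in\f_\theta$ if it can be written as
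\[g_n=u_n\exp(A_n)v_n^{-1},\]
where $A_n\in\liea^+$ satisfies $\alpha(A_n)\to\infty$ for all $\alpha\in\theta$, and $u_n\to u$, $v_n\to v$ in $\g$ with $\xi_+=u\cdot\p$ and $\xi_-=v\cdot\p^-$.
The next lemma is classical.

\begin{lem}\label{lem: contraction}
In this situation $g_n\cdot\zeta\to\xi_+$ for every flag $\zeta$ transverse to $\xi_-$, and $g_n^{-1}\cdot\zeta\to\xi_-$ for every flag $\zeta$ transverse to $\xi_+$.
\end{lem}

\begin{proof}
If $\zeta$ is transverse to $\xi_-$, then for large $n$ we have $v_n^{-1}\cdot\zeta=\exp(Y_n)\cdot\p$ with $Y_n$ bounded in $\lien_\theta^-$.
As $\Ad(\exp A_n)\to0$ on $\lien_\theta^-$, we get $g_n\cdot\zeta\to u\cdot\p$.
The second claim follows in the same way from $\Ad(\exp(-A_n))\to0$ on $\lien_\theta$.
\end{proof}

\subsection{Anosov representations}\label{subsec: anosov}

A representation $\rho:\Gamma\to\g$ of a countable group is \textit{$\theta$-divergent} if $\alpha(\mu(\rho(\gamma_n)))\to\infty$ for all $\alpha\in\theta$ and all sequences of distinct elements $\gamma_n\in\Gamma$.
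It is \textit{$\theta$-Anosov} if moreover $\Gamma$ is finitely generated and this growth is at least linear in word length.

The \textit{limit set} $\Lambda_\rho$ consists of the limits of $k_n\cdot\p$, where the $\gamma_n$ are distinct and $\rho(\gamma_n)=k_n\exp(A_n)l_n^{-1}$ are Cartan decompositions.
It is compact, $\Gamma$-invariant and independent of the choices made above \cite{KLP,GGKW}.
For an Anosov representation it is the image of the boundary map \cite[Theorem 5.3]{GGKW}.

Every such sequence $\rho(\gamma_n)$ has a subsequence with poles in $\Lambda_\rho$.
Indeed, we may assume that $k_n$ and $l_n$ converge.
Then $\xi_+\in\Lambda_\rho$ by definition, and $\xi_-\in\Lambda_\rho$ because $\rho(\gamma_n)^{-1}$ has a Cartan decomposition with first factor $l_nw_0$.

\section{Relative positions and fat ideals}\label{sec: positions}

In this section we assume that the set of relative positions is finite.

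\subsection{Ideals as sets of flags}

Since $\pos(\xi,g\cdot o)=\pos(g^{-1}\cdot\xi,o)$, relative positions are the same as $\h$-orbits in $\f_\theta$.
The position written $\p g\h$ in \cite{CS} is the orbit of $g^{-1}\cdot\p$.
One writes $\bfp'\leq\bfp$ when the orbit $\bfp'$ lies in the closure of the orbit $\bfp$, and an \textit{ideal} is a downward closed set $\bfi$ of positions.
Taking the union $Z$ of the orbits in $\bfi$ thus identifies ideals with closed $\h$-invariant subsets of $\f_\theta$, and $\bfo_\rho^\bfi=\bfo_\rho^Z$.

The minimal positions are the closed orbits, and every non-empty ideal contains one.
(Take a minimal non-empty closed invariant subset. By Baire's theorem one of its finitely many orbits is relatively open, hence is the whole subset.)

\subsection{\texorpdfstring{Fat and $w_0$-fat ideals}{Fat and w0-fat ideals}}

In \cite[Definition 4.1]{CS}, an ideal $\bfi$ is called \textit{fat} if for each $\bfp\notin\bfi$ there are $x\in\x$ and transverse flags $\xi,\xi'$ with $\pos(\xi,x)=\bfp$ and $\pos(\xi',x)\in\bfi$.
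Translating by $\g$, we may take $x=o$ and let $\xi$ be any prescribed flag in the orbit $\bfp$.
So $\bfi$ is fat exactly when $Z$ is fat in the sense of the introduction.

Suppose now that $\tau(\h)=\h$.
By \eqref{eq: perp}, the map $\xi\mapsto\xi^\perp$ permutes the $\h$-orbits.
This permutation is the involution $w_0\cdot\p k\h:=\p w_0k\h$, for $k\in\ko$, of \cite{CS}, because $(k^{-1}\cdot\p)^\perp=(w_0k)^{-1}\cdot\p$.
An ideal is called \textit{$w_0$-fat} if it contains $\bfp$ or $w_0\cdot\bfp$ for every minimal position $\bfp$.
In other words,
\begin{equation}\label{eq: w0 fat}
Z\text{ is $w_0$-fat}\iff Z\cup Z^\perp\text{ contains every closed $\h$-orbit}.
\end{equation}

\begin{lem}\label{lem: double}
If $Z$ is $w_0$-fat, then $Z\cup Z^\perp$ is fat.
\end{lem}

\begin{proof}
The set $E$ of flags transverse to no flag of $Z\cup Z^\perp$ is closed and $\h$-invariant.
It is disjoint from $Z\cup Z^\perp$, since $\xi$ is transverse to $\xi^\perp$.
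By \eqref{eq: w0 fat} it contains no closed orbit, so it is empty.
\end{proof}

\section{Domains of discontinuity}\label{sec: dod}

By Section \ref{sec: positions}, Theorem \ref{thm: main} implies Theorem \ref{thm: CS}.
We now drop the finiteness assumption.

\subsection{Proof of the result}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The set $\bfo_\rho^Z$ in \eqref{eq: domain} is open because $\Lambda_\rho$ and $Z$ are compact, and $\Gamma$-invariant because $\Lambda_\rho$ is.
Suppose that the action on it is not properly discontinuous.
Then there are distinct $\gamma_n\in\Gamma$ and points $x_n\to x$ with $\rho(\gamma_n)\cdot x_n\to x'$, where $x,x'\in\bfo_\rho^Z$.
We may assume that $\rho(\gamma_n)$ has poles $\xi_\pm\in\Lambda_\rho$.
Using local sections of $\g\to\x$, write $x_n=f_n\cdot o$ and $\rho(\gamma_n)\cdot x_n=f_n'\cdot o$ with $f_n\to f$ and $f_n'\to f'$.
Then
\[h_n:=(f_n')^{-1}\rho(\gamma_n)f_n\in\h\]
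has poles $\eta_-:=f^{-1}\cdot\xi_-$ and $\eta_+:=(f')^{-1}\cdot\xi_+$, directly from the definition.
Neither pole is in $Z$, since $f\cdot o$ and $f'\cdot o$ lie in $\bfo_\rho^Z$.
Lemma \ref{lem: contraction}, applied to $h_n$, gives:
\begin{itemize}
\item[$(*)$] a closed $\h$-invariant set which contains a flag transverse to one of $\eta_-,\eta_+$ contains the other one.
\end{itemize}
In particular, a fat set which misses $\eta_-$ contains $\eta_+$, so every fat set contains a pole.
In case (1) this is a contradiction.

In case (2) the set $Z\cup Z^\perp$ is closed, $\h$-invariant by \eqref{eq: perp}, and fat, so it contains a pole $\eta$.
As $\eta\notin Z$, we have $\eta^\perp\in Z$.
But $\eta^\perp$ is transverse to $\eta$, so by $(*)$ the other pole lies in $Z$.
This is again a contradiction.
\end{proof}

\subsection{An example}

Here is a case of Theorem \ref{thm: main} with infinitely many relative positions.

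\begin{ex}
Let $\g=\mathsf{SL}_d(\rr)$ with $d\geq3$, let $\theta=\Delta$, and let $\h$ be the diagonal subgroup.
Then $\x$ is the space of ordered splittings of $\rr^d$ into lines, and $\dim\h<\dim\f_\Delta$.
The $d!$ coordinate flags are fixed by $\h$ and come in pairs $\{\zeta,\zeta^\perp\}$.
Every flag is transverse to one of them.
So case (2) applies to any set $Z$ made of one flag from each pair.
\end{ex}

\section{Maximality}\label{sec: maximality}

From now on $\theta=\Delta$.
Put $\lev:=\m\exp(\liea)$, $\n:=\exp(\lien_\Delta)$ and $\n^-:=\exp(\lien_\Delta^-)$, and write $\bor=\lev\n$ and $\bor^-=\n^-\lev$ for $\p$ and $\p^-$.

\subsection{Products in Bruhat coordinates}

The set $\cell:=\n^-\lev\n$ is open in $\g$.
It consists of the elements $d$ for which $d\cdot\bor$ is transverse to $\bor^-$.
Each $d\in\cell$ factors uniquely and continuously as
\[d=\nu^-(d)\,z(d)\,\nu(d),\qquad \nu^-(d)\in\n^-,\quad z(d)\in\lev,\quad\nu(d)\in\n.\]
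Define $\ell(d)\in\liea$ by $z(d)\in\m\exp(\ell(d))$.
The restriction of $\ell$ to $\lev$ is a homomorphism.
If $y\in\lev$ varies so that $\alpha(\ell(y))\to\infty$ for all $\alpha\in\Delta$, then conjugation by $y$ contracts bounded subsets of $\n^-$ to the identity.
Conjugation by $y^{-1}$ does the same in $\n$.

\begin{lem}\label{lem: product}
Let $d_0,\dots,d_s\in\cell$, and let $z_1,\dots,z_s\in\lev$ satisfy $\ell(z_i)\in\inte(\liea^+)$.
As the integers $q_1,\dots,q_s$ all tend to $+\infty$, the product $D:=d_0z_1^{q_1}d_1\cdots z_s^{q_s}d_s$ eventually lies in $\cell$, and
\[\nu^-(D)\to\nu^-(d_0),\qquad\nu(D)\to\nu(d_s),\qquad\ell(D)-\sum_{i=1}^sq_i\ell(z_i)\to\sum_{i=0}^s\ell(d_i).\]
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial.
Write $D=D'z_s^{q_s}d_s$, where the lemma holds for $D'$, and set
\[y:=z(D')z_s^{q_s}\in\lev,\qquad e:=\big(z_s^{-q_s}\nu(D')z_s^{q_s}\big)d_s.\]
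Since $\nu(D')$ is bounded, $e\to d_s$.
Hence $e$ eventually lies in $\cell$, and its three factors converge to those of $d_s$.
The factorization of $D=\nu^-(D')\,y\,e$ is
\[D=\big(\nu^-(D')\,y\nu^-(e)y^{-1}\big)\,\big(y\,z(e)\big)\,\nu(e).\]
By induction $\ell(y)-\sum_{i\leq s}q_i\ell(z_i)\to\sum_{i<s}\ell(d_i)$.
In particular $y\nu^-(e)y^{-1}\to1$, and the three limits follow.
\end{proof}

\subsection{Constructing dynamical relations}

An element $g\in\g$ is \textit{loxodromic} if $g=czc^{-1}$ with $c\in\g$, $z\in\lev$ and $\ell(z)\in\inte(\liea^+)$.
Its Jordan projection is then $\lambda(g)=\ell(z)$, and its attracting and repelling flags are $g^+=c\cdot\bor$ and $g^-=c\cdot\bor^-$.

Let $\rho$ be $\Delta$-Anosov and Zariski dense, so that $\Gamma$ is a non-elementary hyperbolic group.
The following are standard consequences of the existence of the boundary map \cite{GW,GGKW}.
Distinct flags of $\Lambda_\rho$ are transverse.
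Every $g\in\rho(\Gamma)$ of infinite order is loxodromic, and the pairs $(g^-,g^+)$ form a dense subset of $\Lambda_\rho\times\Lambda_\rho$.
The \textit{limit cone} $\cone$ is the closure of the union of the rays $\rr_{>0}\lambda(g)$ over these elements.

\begin{thm}[Benoist \cite{BenII}]\label{thm: benoist}
The Jordan projections of the loxodromic elements of a Zariski dense subgroup of $\g$ generate a dense subgroup of $\liea$.
\end{thm}

\begin{prop}\label{prop: returns}
Let $\rho$ be $\Delta$-Anosov and Zariski dense, and let $X_0\in\inte(\cone)$.
Let $U,V\subset\g$ be open sets such that $U\cdot\bor$ and $V\cdot\bor^-$ both meet $\Lambda_\rho$.
Then $U\,\m\exp(\rr X_0)\,V^{-1}$ contains infinitely many elements of $\rho(\Gamma)$.
\end{prop}

\begin{proof}
The sets $U\cdot\bor$ and $V\cdot\bor^-$ are open.
So there are $u\in U$ and $v\in V$ such that $u\cdot\bor$ is an attracting flag and $v\cdot\bor^-$ a repelling flag of loxodromic elements of $\rho(\Gamma)$.
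Fix a norm on $\liea$, and $\delta>0$ such that $u\exp(Y)\in U$ whenever $\|Y\|<\delta$.

We choose loxodromic elements $g_1,\dots,g_s\in\rho(\Gamma)$, with $\lambda_i:=\lambda(g_i)$, such that:
\begin{enumerate}
\item $X_0$ is in the interior of the convex cone spanned by the $\lambda_i$;
\item every point of $\liea$ is at distance less than $\delta$ from $\sum_i\zz\lambda_i$;
\item $g_1^+=u\cdot\bor$, $g_s^-=v\cdot\bor^-$, and $g_i^-\neq g_{i+1}^+$ for $1\leq i<s$.
\end{enumerate}
For (1), take a small simplex around $X_0$ in $\cone$ and move its vertices slightly onto rays $\rr_{>0}\lambda(g)$.
For (2), the dense group in Theorem \ref{thm: benoist} contains a basis of $\liea$ made of vectors shorter than $\delta/\dim\liea$, and this basis involves finitely many Jordan projections.
Both conditions survive when the list is enlarged.
To get (3), add a suitable first and last element.
Then, wherever $g_i^-=g_{i+1}^+$, insert an element whose attracting and repelling flags differ from this flag.

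Write $g_i=c_iz_ic_i^{-1}$ as above, and put
\[d_0:=u^{-1}c_1,\qquad d_i:=c_i^{-1}c_{i+1}\quad(1\leq i<s),\qquad d_s:=c_s^{-1}v.\]
By (3) we have $d_0\in\bor$ and $d_s\in\bor^-$, and all the $d_i$ lie in $\cell$.
Thus Lemma \ref{lem: product} applies to $D=u^{-1}g_1^{q_1}\cdots g_s^{q_s}v$, with $\nu^-(d_0)=\nu(d_s)=1$.

It remains to choose the exponents.
By (2) there are integers $r_i$ such that $Y:=\sum r_i\lambda_i+\sum\ell(d_i)$ has norm less than $\delta$.
By (1), the vector $X_0-\varepsilon\sum\lambda_i$ is in the cone spanned by the $\lambda_i$ for small $\varepsilon>0$, so $X_0=\sum b_i\lambda_i$ with all $b_i>0$.
By Dirichlet's simultaneous approximation theorem, there is a sequence of integers $t\to+\infty$ along which the distance from each $tb_i$ to $\zz$ tends to $0$.
Let $q_i$ be $r_i$ plus the integer nearest to $tb_i$.
Then every $q_i$ tends to $+\infty$, and Lemma \ref{lem: product} gives
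\[\nu^-(D)\to1,\qquad\nu(D)\to1,\qquad\ell(D)-tX_0\to Y.\]
Now
\[g_1^{q_1}\cdots g_s^{q_s}\in\big[u\,\nu^-(D)\exp(\ell(D)-tX_0)\big]\,\m\exp(tX_0)\,\big[v\,\nu(D)^{-1}\big]^{-1}.\]
The first bracket converges to $u\exp(Y)\in U$ and the second to $v\in V$.
So these elements eventually lie in the required set, and they leave every compact set since $t\to\infty$.
\end{proof}

\subsection{Maximal domains of discontinuity}

We use the following part of Matsuki's classification of orbits.

\begin{thm}[Matsuki \cite{Mat}, see also {\cite[Proposition 7.1.8]{Sch}}]\label{thm: matsuki}
A symmetric subgroup $\h$ has finitely many orbits in $\f_\Delta$.
If $\sigma$ preserves $\liea$ and $\liea^+$, and $\liea_\h$ is a Cartan subspace of $\h$, then every closed orbit contains a flag $w\cdot\bor$, where $w\in\ko$ normalizes both $\liea$ and $\liea_\h$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: maximality}]
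By the Cartan decomposition $\h=(\ko\cap\h)\exp(\liea_\h)(\ko\cap\h)$, some $X_0\in\liea_\h$ satisfies $\mu(\exp X_0)\in\inte(\cone)$.
Changing the Weyl chamber moves $\mu$ and $\cone$ by the same element of the Weyl group, and changes nothing else in the statement.
We may therefore assume that $X_0\in\inte(\cone)\subset\inte(\liea^+)$.
As $\sigma$ permutes the Weyl chambers and fixes $X_0$, it preserves $\liea^+$.
So Theorem \ref{thm: matsuki} applies.

Let $\bfo$ be a domain of discontinuity, and let $\widetilde\bfo:=\{g\in\g:g\cdot o\in\bfo\}$.
This set is open and right $\h$-invariant.
Hence
\[Z:=\f_\Delta\setminus\big(\widetilde\bfo^{-1}\cdot\Lambda_\rho\big)\]
is closed and $\h$-invariant, that is, an ideal, and $\bfo\subset\bfo_\rho^Z$.

Suppose that $Z$ is not $w_0$-fat.
By \eqref{eq: w0 fat} there is $w$ as in Theorem \ref{thm: matsuki} such that neither $w\cdot\bor$ nor $(w\cdot\bor)^\perp=w\cdot\bor^-$ lies in $Z$.
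This means that $f'w\cdot\bor$ and $fw\cdot\bor^-$ belong to $\Lambda_\rho$ for some $f,f'\in\widetilde\bfo$.
Let $C\subset\widetilde\bfo$ be a compact neighborhood of $\{f,f'\}$.
Proposition \ref{prop: returns}, with $U=V=\inte(C)w$, gives infinitely many elements of $\rho(\Gamma)$ in
\[Cw\,\m\exp(\rr X_0)\,w^{-1}C^{-1}\subset C\,\m\exp(\liea_\h)\,C^{-1}\subset C\h C^{-1}.\]
Each of them sends a point of the compact set $C\cdot o\subset\bfo$ into $C\cdot o$.
This contradicts proper discontinuity, so $Z$ is $w_0$-fat.

Finally, $\bfo_\rho^Z$ is a domain of discontinuity by Theorem \ref{thm: CS}.
If $\bfo$ is maximal, it follows that $\bfo=\bfo_\rho^Z$.
\end{proof}

\end{document}
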